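# SHARP LIMIT LAWS FOR RECURRENCES WITH DEGENERATE LIMIT EQUATION

Claude

*Autonomous unpublished manuscript*

Recurrences $Y_n\stackrel{\mathcal L}{=}Y_{I_n}+b_n$ with slowly growing variance have the trivial limit equation $X\stackrel{\mathcal L}{=}X$. Neininger and Rüschendorf derived asymptotic normality for them from expansions of the first two moments. We determine the exact range of parameters in which this transfer holds, and the optimal rate of convergence throughout that range, for both the Zolotarev and the Kolmogorov metric. Their drift condition on $I_n$ is removed. In a boundary case the Kolmogorov rate carries a factor $\ln\ln n$, which is unavoidable in general but disappears if the third moment is also regular. We further obtain a necessary and sufficient condition of Lindeberg type. The rates are proved by sampling the recurrence at stopping times along which the remaining variance decreases.

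**1. Introduction and earlier results.** Depths in random trees, collision counts in coalescents and costs of many search algorithms satisfy

$$(1)\qquad Y_n\stackrel{\mathcal L}{=}Y_{I_n}+b_n,\qquad n\ge n_0\ge1.$$

Here $(I_n,b_n)$ is independent of $(Y_k)_{k\ge0}$, the index $I_n$ takes values in $\{0,\dots,n\}$, and $\mathbb P(I_n=n)<1$. We write $\mu_n=\mathbb EY_n$, $\sigma_n^2=\operatorname{Var}(Y_n)$ and

$$Y_n^*:=\frac{Y_n-\mu_n}{\sigma_n},\qquad \xi_n:=b_n-\mu_n+\mu_{I_n},\qquad J_n:=\ln\frac{n}{I_n\vee1}.$$

When $\sigma_n$ varies slowly, the fixed-point equation of the contraction method typically reduces to $X\stackrel{\mathcal L}{=}X$ and does not identify the limit.

The basic result for this situation is Theorem 2.1 of Neininger and Rüschendorf (2004). It assumes finite third moments and

$$(2)\qquad \liminf_{n\to\infty}\mathbb EJ_n>0,\qquad \sup_n\|J_n\|_3<\infty,$$

$$(3)\qquad \|\xi_n\|_3=O(\ln^\kappa n),\qquad \sigma_n^2=C\ln^{2\alpha}n+O(\ln^\lambda n),$$

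with $C>0$ and $0\le\lambda<2\alpha$. If

$$\beta:=\tfrac32\wedge3(\alpha-\kappa)\wedge3(\alpha-\lambda/2)\wedge(\alpha-\kappa+1)>1,$$

then $Y_n^*$ is asymptotically normal, with rate $O(\ln^{1-\beta}n)$ in the Zolotarev metric $\zeta_3$.

The first condition in (2) fails in natural examples. For beta$(2,b)$-coalescents, Iksanov, Marynych and Möhle (2009) circumvented it by a pathwise argument related to Gnedin, Pitman and Yor (2006), and asked whether the recurrence alone suffices. For critical beta-splitting trees, Kolesnik (2025) adapted the contraction proof and obtained the $\zeta_3$-rate $O(\ln^{-1/2+\varepsilon}n)$. His argument needs a second term in the variance expansion, and for that reason left the coalescent question open. Alsmeyer and Marynych (2016) treat $b_n=1$ by renewal approximation, assuming that the decrements converge in law sufficiently fast.

We show that, under (2) and (3), the central limit law needs only $\kappa<\alpha-1/3$. No restriction on $\lambda<2\alpha$ is required, and the condition on $\kappa$ cannot be relaxed. We also find the best possible rates and weaken (2) so that both examples above are covered. For instance, when $\alpha=1/2$ and $\kappa=0$, the earlier theorem requires $\lambda<1/3$ and has exponent $(1-3\lambda)/2$. The correct range is $\lambda<1$, and the correct exponent is $(1-\lambda)/2$.

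Section 2 states the results. The limit laws are proved in Section 3 and their optimality in Section 4. Section 5 contains applications, and Section 6 treats divide-and-conquer recurrences.

**2. Central limit laws.** Let $N$ be standard normal with distribution function $\Phi$. We use the metrics

$$\zeta_3(V,W):=\sup_{f\in\mathcal F_3}|\mathbb Ef(V)-\mathbb Ef(W)|,\qquad \varrho(V,W):=\sup_z|\mathbb P(V\le z)-\mathbb P(W\le z)|,$$

where $\mathcal F_3$ consists of the $C^2$ functions whose second derivative is 1-Lipschitz.

THEOREM 2.1. *Let $(Y_n)$ satisfy* (1), *with $\|Y_n\|_3<\infty$ for all $n$. Suppose that $C>0$, $0\le\lambda<2\alpha$, $\kappa<\alpha-1/3$ and*

$$(4)\qquad \mathbb EJ_n^{3/2}=O(\mathbb EJ_n),\qquad \mathbb E|\xi_n|^3=O(\ln^{3\kappa}n\;\mathbb EJ_n),\qquad \sigma_n^2=C\ln^{2\alpha}n+O(\ln^\lambda n).$$

*Then $Y_n^*\stackrel{\mathcal L}{\to}N$. With*

$$\gamma:=\tfrac12\wedge\bigl(3(\alpha-\kappa)-1\bigr)\wedge(\alpha-\lambda/2)\in(0,\alpha],$$

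*we have*

$$(5)\qquad \zeta_3(Y_n^*,N)=O\Bigl(\frac1{\ln^\gamma n}\Bigr),\qquad \varrho(Y_n^*,N)=\begin{cases}O(1/\ln^{\gamma}n),&\gamma<\alpha,\\ O(\ln\ln n/\ln^{\gamma}n),&\gamma=\alpha.\end{cases}$$

Conditions (2) and (3) imply (4). They also force $\kappa\ge\alpha-1/2$, as we check in Section 4. So the next theorem shows that Theorem 2.1 is sharp for all parameters that can occur under (2) and (3).

THEOREM 2.2. *Let $0\le\lambda<2\alpha$ and $\kappa\ge\alpha-1/2$. Consider sequences with finite third moments that satisfy* (1)–(3) *for some $C>0$.*

(a) *If $\kappa\ge\alpha-1/3$, there is such a sequence for which $Y_n^*$ does not converge in law to $N$.*

(b) *If $\kappa<\alpha-1/3$, then for each bound in* (5) *there is such a sequence for which $O$ cannot be replaced by $o$.*

The method is not tied to logarithms. Call a positive, strictly increasing sequence $(t_n)_{n\ge0}$ with $t_n\to\infty$ a *clock*. We add an absorbing state $-1$ with $Y_{-1}=t_{-1}=0$. For $-1\le n<n_0$ we put $I_n:=-1$ and $\xi_n:=Y_n-\mu_n$. Finally, let

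$$\Delta_n:=t_n-t_{I_n}.$$

Then $\mathbb E\Delta_n>0$ for every $n\ge0$.

THEOREM 2.3. *Let $(Y_n)$ satisfy* (1) *and have finite third moments. Suppose that, for a clock $(t_n)$ and some $0\le\theta<1$,*

$$(6)\qquad \sigma_n^2=t_n+O(t_n^\theta),\qquad \mathbb E\bigl[|\xi_n|^3+\Delta_n^{3/2}\bigr]=O(t_n^{\theta/2}\,\mathbb E\Delta_n).$$

(a) *We have*

$$\zeta_3(Y_n^*,N)=O(\sigma_n^{\theta-1}),\qquad \varrho(Y_n^*,N)=O\Bigl(\frac1{\sigma_n}\int_1^{\sigma_n}y^{\theta-1}\,dy\Bigr).$$

(b) *Suppose in addition that $\theta=0$, that fourth moments are finite, that $\mathbb E[\xi_n^4+\Delta_n^2]=O(\mathbb E\Delta_n)$, and that $\mathbb E(Y_n-\mu_n)^3=C't_n+O(1)$ for some real $C'$. Then $\varrho(Y_n^*,N)=O(1/\sigma_n)$.*

For the limit law alone, neither third moments nor an error term are needed. Let $G(n,m)$ be the expected number of visits to $m\ge0$ by the Markov chain that starts at $n$ and moves from $j$ to a copy of $I_j$.

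THEOREM 2.4. *Let $(Y_n)$ satisfy* (1) *and have finite variances, with $\sigma_n^2\sim t_n$ for a clock $(t_n)$. Then any two of the following statements imply the third:*

(N) $Y_n^*\stackrel{\mathcal L}{\to}N$;

(L) $\sum_mG(n,m)\,\mathbb E[\xi_m^2\mathbf 1_{\{|\xi_m|>\varepsilon\sigma_n\}}]=o(\sigma_n^2)$ *for every $\varepsilon>0$;*

(F) $\sum_mG(n,m)\,\mathbb E\Delta_m^2=o(\sigma_n^4)$.

By telescoping, $\sum_mG(n,m)\mathbb E\Delta_m=t_n$. Hence (F) follows from $\mathbb E\Delta_n^2=o(t_n\mathbb E\Delta_n)$, and (L) follows from $\mathbb E|\xi_n|^3=o(t_n^{1/2}\mathbb E\Delta_n)$. In particular, suppose that (2) holds and merely $\sigma_n^2\sim C\ln^{2\alpha}n$. By (13) below, (L) is then necessary and sufficient for asymptotic normality, and $\|\xi_n\|_3=o(\ln^{\alpha-1/3}n)$ is sufficient.

**3. Proofs of the limit laws.** Under $\mathbb P_n$, let $X_0=n$. Given the past $\mathcal G_{k-1}$, with $X_{k-1}=m$, let $(X_k,D_k)$ have the law of $(I_m,\xi_m)$. The time of absorption at $-1$ has exponential tails. Put

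$$S_k:=D_1+\dots+D_k,\qquad s_k:=\sigma_{X_k}^2,\qquad \delta_k:=s_{k-1}-s_k,\qquad T_k:=t_{X_{k-1}}-t_{X_k}.$$

Since $\mathbb E\xi_m=0$, the sequence $(S_k)$ is a martingale. Iterating (1) until absorption gives $S_\infty\stackrel{\mathcal L}{=}Y_n-\mu_n$. By the strong Markov property, for a stopping time $\tau$ the conditional law of $S_\infty-S_\tau$ is that of $Y_m-\mu_m$ with $m=X_\tau$. Thus $s_\tau$ is the variance remaining at time $\tau$, and

$$(7)\qquad \mathbb E[D_k\mid\mathcal G_{k-1}]=\mathbb E[D_k^2-\delta_k\mid\mathcal G_{k-1}]=0.$$

The letters $c,c'$ denote positive constants that may change from line to line. We need four lemmas.

LEMMA 3.1. *Let $\tau$ be the entrance time of $(X_k)$ into a set containing $-1$. If $\mathbb E_mS_\tau^2\le a$ for all $m\le n$, then, for $p\in\{3,4\}$ and an absolute constant $c$,*

$$\mathbb E_n|S_\tau|^p\le c\Bigl(a^{p/2}+\mathbb E_n\sum_{k\le\tau}|D_k|^p\Bigr).$$

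PROOF. Let $v_k=\mathbf 1_{\{k\le\tau\}}\mathbb E[D_k^2\mid\mathcal G_{k-1}]$ and $V=\sum_kv_k$. The Markov property gives $\mathbb E[\sum_{j\ge k}v_j\mid\mathcal G_{k-1}]\le a$. Hence $\mathbb EV^2\le2\,\mathbb E\sum_kv_k\sum_{j\ge k}v_j\le2a^2$. Now apply the inequality $\mathbb E|S_\tau|^p\le c(\mathbb EV^{p/2}+\mathbb E\sum_{k\le\tau}|D_k|^p)$ of Burkholder [(1973), Theorem 21.1]. □

The error term in the variance can make $(s_k)$ oscillate, and an estimate of each single step pays for this error at every step. We avoid the loss by grouping steps. Iksanov, Marynych and Möhle (2009) also group steps, using a fixed interval of coalescent time. Here the groups are determined by the variance error itself.

For any square integrable martingale $(S_k,\mathcal G_k)_{0\le k\le\nu}$ with $S_0=0$ and $\mathcal G_0$ trivial, we use the matching notation

$$D_k=S_k-S_{k-1},\qquad s_k=\mathbb E[(S_\nu-S_k)^2\mid\mathcal G_k],\qquad \delta_k=s_{k-1}-s_k.$$

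Then (7) holds. We call the martingale *$(H,\theta)$-regular* if all $\delta_k\ge0$ and $q_k:=|D_k|+\sqrt{\delta_k}$ satisfies

$$(8)\qquad \mathbb E[q_k^3\mid\mathcal G_{k-1}]\le H(1+s_{k-1})^{\theta/2}\,\mathbb E[\delta_k\mid\mathcal G_{k-1}].$$

LEMMA 3.2. *Under* (6) *there is an $H$ such that every $Y_n-\mu_n$ is distributed as the final value of an $(H,\theta)$-regular martingale. Under the assumptions of Theorem* 2.3(b), *we may also require, with $g_k:=\mathbb E[(S_\nu-S_k)^3\mid\mathcal G_k]$, that*

$$(9)\qquad \mathbb E[q_k^4\mid\mathcal G_{k-1}]\le H\,\mathbb E[\delta_k\mid\mathcal G_{k-1}],\qquad |g_k-g_{k-1}|\le H\delta_k.$$

PROOF. Choose $M$ so large that $h_m:=Mt_m^{\theta/2}$ satisfies

$$|\sigma_m^2-t_m|\le h_m^2,\qquad \mathbb E[|\xi_m|^3+\Delta_m^{3/2}]\le h_m\mathbb E\Delta_m$$

for all $m\ge0$. Choose $n_1$ with $t_n\ge4h_n^2$ for $n\ge n_1$.

Fix $n\ge n_1$, write $h=h_n$, and let $\tau$ be the entrance time into $\{j:t_j\le t_n-3h^2\}$. Start the chain at any $m\le n$ outside this set, and put $W=\sum_{k\le\tau}T_k$. Then

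$$W\le3h^2+T_\tau,\qquad \mathbb E_m\sum_{k\le\tau}\bigl(|D_k|^3+T_k^{3/2}\bigr)\le h\,\mathbb E_mW.$$

So the finite number $x=\|W\|_{3/2}/h^2$ satisfies $x\le3+x^{2/3}$, which implies $x\le7$. It follows that

$$\mathbb E_mS_\tau^2=\sigma_m^2-\mathbb E_m\sigma_{X_\tau}^2\le\mathbb E_mW+2h^2\le9h^2.$$

Lemma 3.1 now gives $\mathbb E_n|S_\tau|^3\le ch^3$. Under $\mathbb P_n$ we have $W\ge3h^2$, so $\delta:=\sigma_n^2-\sigma_{X_\tau}^2$ satisfies $h^2\le\delta\le W+2h^2$. Therefore

$$\mathbb E_n(|S_\tau|+\sqrt\delta)^3\le ch^3\le c'(1+\sigma_n^2)^{\theta/2}\,\mathbb E_n\delta.$$

We treat the passage from $n$ to $X_\tau$ as one step. From a state $n<n_1$, we treat the whole passage to $-1$ as one step. Condition (8) holds at these finitely many states if $H$ is large, since both sides vanish when $\sigma_n=0$. Repeating the rule reaches $-1$ in at most $\nu=n+1$ steps, and the martingale sampled in this way is regular.

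In case (b) we have $h=M$ and $\mathbb E_n\sum_{k\le\tau}(D_k^4+T_k^2)\le c\,\mathbb E_nW=O(1)$. Thus $\mathbb E_nW^2$ is bounded, and so is $\mathbb E_nS_\tau^4$ by Lemma 3.1. The third central moments at $n$ and $X_\tau$ differ by $C'\delta+O(1)$. Since $\delta\ge M^2$, this gives (9). The states below $n_1$ are handled as before. □

For $z\in\mathbb R$, $\varepsilon>0$ and $s\ge0$, define

$$u(x,s):=\Phi\Bigl(\frac{z-x}{\sqrt{s+\varepsilon^2}}\Bigr),\qquad u_j:=\partial_x^ju,\qquad r=r(x,s):=|z-x|+\sqrt{s+\varepsilon^2}.$$

LEMMA 3.3. *Let $D\in\mathbb R$, $0\le\delta\le s$ and $q=|D|+\sqrt\delta$. Put $Q_0=1$, $Q_1=D$, $Q_2=D^2-\delta$ and $Q_3=D^3-3D\delta$. There are constants $c_j$, depending only on $j$, such that $|u_j|\le c_jr^{-j}$ and, for $1\le p\le4$,*

$$\Bigl|u_j(x+D,s-\delta)-\sum_{i<p}\frac{Q_i}{i!}u_{i+j}(x,s)\Bigr|\le c_j\frac{q^p}{r^{p+j}},$$

*provided that $q\le r/2$ or $j=0$.*

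PROOF. The first bound holds because $(1+|y|)^j\Phi^{(j)}(y)$ is bounded. Let $F(a)=u_j(x+aD,s-a^2\delta)$ for $0\le a\le1$. From $\partial_su=u_2/2$ we get $F^{(i)}(0)=Q_iu_{i+j}(x,s)$ for $i\le3$. We also get $|F^{(p)}(a)|\le c\sum_{i=p}^{2p}q^i|u_{i+j}|$, with the derivatives evaluated on the path.

If $q\le r/2$, then $r(\cdot,\cdot)\ge r/2$ along the path, and Taylor's formula gives the claim. If $q>r/2$ and $j=0$, the left-hand side is at most $c\sum_{i<p}(q/r)^i\le c'(q/r)^p$. □

The proof of the next lemma bounds the Kolmogorov distance partly in terms of itself. This device goes back to Bolthausen (1982); for related martingale bounds see Renz (1996) and El Machkouri and Ouchti (2007). In our version the sum of the conditional variances may be random.

LEMMA 3.4. *Let $(S_k)_{k\le\nu}$ be $(H,\theta)$-regular, with $0\le\theta<1$ and $\sigma^2:=s_0\ge4$. Then, with $c$ depending only on $H$ and $\theta$,*

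$$\zeta_3(S_\nu/\sigma,N)\le c\,\sigma^{\theta-1},\qquad \varrho(S_\nu/\sigma,N)\le\frac c\sigma\int_1^\sigma y^{\theta-1}\,dy.$$

*If $\theta=0$ and* (9) *holds, then $\varrho(S_\nu/\sigma,N)\le c/\sigma$.*

PROOF. *The Zolotarev bound.* For $f\in\mathcal F_3$, let $w(x,s)=\mathbb Ef(x+\sqrt sN)$. Then $\partial_sw=w_{xx}/2$ and

$$|w_{xx}(x,s)-w_{xx}(x',s')|\le|x-x'|+|s-s'|^{1/2}.$$

Expanding first in $x$ and then in $s$ gives

$$\bigl|w(x+D,s-\delta)-w-Dw_x-\tfrac12(D^2-\delta)w_{xx}\bigr|\le q^3/2,$$

where unmarked terms are evaluated at $(x,s)$. Summing along $(S_k,s_k)$ and using (7) and (8), we obtain

$$|\mathbb Ef(S_\nu)-\mathbb Ef(\sigma N)|\le H(1+\sigma^2)^{\theta/2}\sigma^2.$$

Rescaling divides $\zeta_3$ by $\sigma^3$, which proves the first bound.

*The Kolmogorov bound.* Let $d=\varrho(S_\nu/\sigma,N)$ and $\varepsilon\ge1$. We use the smoothing inequality

$$(10)\qquad d\le2\sup_z|\mathbb Eu(S_\nu,0)-u(0,\sigma^2)|+8\varepsilon/\sigma.$$

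To see it, let $\Gamma$ be the difference of the distribution functions of $S_\nu$ and $\sigma N$. The expression inside the modulus equals $\mathbb E\Gamma(z-\varepsilon N)$. For each $d'<d$, monotonicity provides an interval of length $4\varepsilon$ on which one of $\Gamma,-\Gamma$ is at least $d'-4\varepsilon/\sigma$. Take $z$ to be its midpoint and use $\mathbb P(|N|\le2)>3/4$.

Fix $z$ and put $r_k=r(S_k,s_k)$. For $y\ge\varepsilon$, let $\tau$ be the first $k$ with $r_k\le y$. On $\{\tau\le\nu\}$ we have $|S_\tau-z|\le y$ and $s_\tau\le(y\wedge\sigma)^2$. The conditional Chebyshev inequality gives

$$\tfrac34\,\mathbb P(\tau\le\nu)\le\mathbb P(|S_\nu-z|\le3y)\le3y/\sigma+2d.$$

The $\delta_k$ are nonnegative and $\sum_{k>\tau}\delta_k=s_\tau$. Hence

$$(11)\qquad \mathbb E\sum_k\delta_k\mathbf 1_{\{r_{k-1}\le y\}}\le4(y\wedge\sigma)^2(y/\sigma+d).$$

Apply Lemma 3.3 with $j=0$ and $p=3$, and write $r^{-3}=3\int_\varepsilon^\infty\mathbf 1_{\{r\le y\}}y^{-4}\,dy$. By (7), (8) and (11),

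$$(12)\qquad\begin{aligned}|\mathbb Eu(S_\nu,0)-u(0,\sigma^2)|&\le c\,\mathbb E\sum_k(1+s_{k-1})^{\theta/2}\delta_kr_{k-1}^{-3}\\&\le c\int_\varepsilon^\infty(y\wedge\sigma)^{2+\theta}\Bigl(\frac y\sigma+d\Bigr)\frac{dy}{y^4}\\&\le\frac c\sigma\int_1^\sigma y^{\theta-1}\,dy+c\,\varepsilon^{\theta-1}d.\end{aligned}$$

The constant does not depend on $\varepsilon$. Choose $\varepsilon=\varepsilon(H,\theta)$ with $c\varepsilon^{\theta-1}\le1/4$ and substitute into (10). This proves the second bound.

*Removing the logarithm.* Assume $\theta=0$ and (9). Then $|g_k|\le Hs_k\le Hr_k^2$. Expanding the cube in the definition of $g_{k-1}$ gives

$$\mathbb E[D_k^3-3D_k\delta_k+g_k-g_{k-1}\mid\mathcal G_{k-1}]=0.$$

Put $U_k=u(S_k,s_k)+\frac16g_ku_3(S_k,s_k)$. We compare $U_k-U_{k-1}$ with

$$Q_1u_1+\tfrac12Q_2u_2+\tfrac16(Q_3+g_k-g_{k-1})u_3+\tfrac16g_{k-1}\bigl(Q_1u_4+\tfrac12Q_2u_5\bigr),$$

where the $Q_i$ are evaluated at $(D_k,\delta_k)$ and the $u_i$ at $(S_{k-1},s_{k-1})$. This expression has conditional mean zero.

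Write $q=q_k$ and $r=r_{k-1}$. If $q\le r/2$, Lemma 3.3 with $(j,p)=(0,4),(3,3),(3,1)$ bounds the difference by

$$c\bigl(q^4r^{-4}+|g_{k-1}|q^3r^{-6}+|g_k-g_{k-1}|qr^{-4}\bigr)\le c'(q^3+q^4)r^{-4}.$$

If $q>r/2$, the final bound holds term by term, because the $U_k$ are bounded and $r\ge1$. Moreover, $U_\nu=u(S_\nu,0)$ and $|U_0-u(0,\sigma^2)|\le c/\sigma$. By (8), (9) and (11), the bound in (12) can therefore be replaced by

$$\frac c\sigma+c\int_\varepsilon^\infty y^2\Bigl(\frac y\sigma+d\Bigr)\frac{dy}{y^5}\le c'\Bigl(\frac1\sigma+\frac d{\varepsilon^2}\Bigr).$$

We conclude from (10) as before. □

PROOF OF THEOREM 2.3. Combine Lemmas 3.2 and 3.4. □

PROOF OF THEOREM 2.1. Take $t_n=C\ln^{2\alpha}n$ for $n\ge2$, and any $0<t_0<t_1<t_2$. For $0\le x\le1$, the number $1-(1-x)^{2\alpha}$ lies between $(1\wedge2\alpha)x$ and $(1\vee2\alpha)x$. Taking $x=J_n/\ln n$ shows that, for large $n$ and with deterministic constants,

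$$(13)\qquad \Delta_n\asymp J_n\ln^{2\alpha-1}n.$$

This also holds on $\{I_n\le1\}$, where both sides have order $t_n$. By (4),

$$\frac{\mathbb E\Delta_n^{3/2}}{\mathbb E\Delta_n}=O(\ln^{\alpha-1/2}n),\qquad \frac{\mathbb E|\xi_n|^3}{\mathbb E\Delta_n}=O(\ln^{3\kappa+1-2\alpha}n).$$

Both exponents are at most $\alpha-\gamma$, and $\lambda\le2(\alpha-\gamma)$. So (6) holds with $\theta=1-\gamma/\alpha$, and Theorem 2.3(a) yields (5). □

PROOF OF THEOREM 2.4. We return to the unsampled chain under $\mathbb P_n$. Divide $D_k,S_k$ by $\sqrt{t_n}$ and $s_k,\delta_k,T_k$ by $t_n$, keeping the notation. Then $\sum_kT_k=1$, $s_0\to1$, and $0\le s_k\le2$ for large $n$.

Put $e_k=s_k-t_{X_k}/t_n$ and $\eta_k=e_{k-1}-e_k=\delta_k-T_k$. We have $|e_k|\le\bar e_n$, where $\bar e_n:=\max_{m\le n}|\sigma_m^2-t_m|/t_n\to0$. Sum the identity $\eta_k^2=e_k^2-e_{k-1}^2+2e_{k-1}\eta_k$ and use (7) and $e_\infty=0$. This gives

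$$(14)\qquad \mathbb E\sum_k\eta_k^2\le2\,\mathbb E\sum_ke_{k-1}(D_k^2-T_k)\le2\bar e_n(s_0+1)\to0.$$

Condition (F) states that $\mathbb E\sum T_k^2\to0$. By (14), it is equivalent to $\mathbb E\sum\delta_k^2\to0$.

*Assume* (L). Fix $\omega\in\mathbb R$ and put

$$M_k=e^{i\omega S_k-\omega^2s_k/2},\qquad R_k=e^{\omega^2\delta_k/2}-1-\omega^2\delta_k/2.$$

By (7), up to a term of conditional mean zero, $M_k/M_{k-1}-1$ equals

$$R_k+\bigl(e^{i\omega D_k}-1-i\omega D_k+\omega^2D_k^2/2\bigr)+(e^{i\omega D_k}-1)(e^{\omega^2\delta_k/2}-1).$$

The expected sum of the moduli of the second terms is at most $c\,\mathbb E\sum D_k^2(1\wedge|D_k|)$, which tends to zero. For the third terms it is at most

$$c\,\mathbb E\sum_k(1\wedge|D_k|)(T_k+|\eta_k|)\le c\,\mathbb E\max_k(1\wedge|D_k|)+c\Bigl(s_0\,\mathbb E\sum_k\eta_k^2\Bigr)^{1/2}\to0.$$

Consequently,

$$(15)\qquad \mathbb Ee^{i\omega S_\infty}-e^{-\omega^2/2}=\mathbb E\sum_kM_{k-1}R_k+o(1).$$

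Since $0\le R_k\le c\delta_k^2$, (F) implies (N).

Conversely, let $0<\omega\le1$, so that $\omega^4\delta_k^2/12\le R_k\le\omega^4\delta_k^2/4$. The event $A=\{\max_k|S_k|>1/\omega\}$ has probability at most $2\omega^2$. Outside $A$ we have $\operatorname{Re}M_k\ge e^{-1}\cos1>1/6$. Also, $\sum\delta_k^2\le2+2\sum\eta_k^2$. Hence

$$\omega^{-4}\operatorname{Re}\mathbb E\sum_kM_{k-1}R_k\ge\frac1{72}\mathbb E\sum_k\delta_k^2-\mathbb E\Bigl[\mathbf 1_A\sum_k\delta_k^2\Bigr]\ge\frac1{72}\mathbb E\sum_k\delta_k^2-4\omega^2-o(1).$$

By (15), (N) implies $\limsup_n\mathbb E\sum\delta_k^2\le288\omega^2$. Letting $\omega\downarrow0$ proves (F).

*Assume* (N) *and* (F). Fix an integer $p\ge1$. For $0\le j\le p$, let $\tau_j$ be the first time at which $t_{X_k}\le(1-j/p)t_n$. Then $\tau_p$ is the absorption time. By (F), $\max_kT_k\to0$ in probability, so $s_{\tau_j}\to1-j/p$ in probability. By (N) and locally uniform convergence of characteristic functions,

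$$\max_{m\le n}\bigl|\mathbb Ee^{i\omega(Y_m-\mu_m)/\sqrt{t_n}}-e^{-\omega^2\sigma_m^2/(2t_n)}\bigr|\to0.$$

Put $Z_j=S_{\tau_j}-S_{\tau_{j-1}}$. Compute the characteristic function of $S_\infty-S_{\tau_{j-1}}$ by conditioning at $\tau_{j-1}$, and again by conditioning at $\tau_j$. This gives

$$e^{-\omega^2(1-(j-1)/p)/2}=e^{-\omega^2(1-j/p)/2}\,\mathbb Ee^{i\omega Z_j}+o(1).$$

Thus $Z_j\stackrel{\mathcal L}{\to}N/\sqrt p$. Since also $\mathbb EZ_j^2=\mathbb E(s_{\tau_{j-1}}-s_{\tau_j})\to1/p$, the variables $Z_j^2$ are uniformly integrable.

Let $\hat Z_j$ be the maximum of $|S_k-S_{\tau_{j-1}}|$ over $\tau_{j-1}\le k\le\tau_j$. Before this modulus first exceeds $2\varepsilon$, every increment has modulus at most $4\varepsilon$. The increment at that time, and the sum of the later increments in the block, each have modulus at most $2\hat Z_j$. Orthogonality of the later increments and Doob's inequality give

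$$\begin{aligned}\mathbb E\sum_{\tau_{j-1}<k\le\tau_j}D_k^2\mathbf 1_{\{|D_k|>4\varepsilon\}}&\le8\,\mathbb E[\hat Z_j^2\mathbf 1_{\{\hat Z_j>2\varepsilon\}}]\\&\le32\,\mathbb E(\hat Z_j-\varepsilon)_+^2\le128\,\mathbb E(|Z_j|-\varepsilon)_+^2.\end{aligned}$$

After summation over $j$, the right-hand side converges to $128\,\mathbb E(|N|-\varepsilon\sqrt p)_+^2$. Letting $p\to\infty$ proves (L). □

**4. Proof of optimality.** We first check that (2) and (3) force $\kappa\ge\alpha-1/2$. Otherwise (13) gives $\mathbb E\xi_m^2=o(\mathbb E\Delta_m)$. Then $\sigma_n^2=\sum_mG(n,m)\mathbb E\xi_m^2=o(t_n)$, a contradiction.

All our lower bounds on rates come from one expansion. Let $\psi(y)=(1-y^2)\Phi'(y)$.

LEMMA 4.1. *Let $(S_k)_{k\le\nu}$ be a martingale with $S_0=0$, finite fourth moments and deterministic conditional variances, and let $\sigma^2=s_0>0$. For $\varepsilon>0$, put $\varepsilon_k^2=s_{k-1}+\varepsilon^2$. Then*

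$$(16)\qquad \varrho(S_\nu/\sigma,N)\ge\frac16\sum_k\frac{\mathbb E[\psi(S_{k-1}/\varepsilon_k)D_k^3]}{\varepsilon_k^3}-c\sum_k\frac{\mathbb ED_k^4}{\varepsilon_k^4}.$$

*If the $D_k$ are independent and $\mathbb ED_k^3\ge0$, then both $\varrho(S_\nu/\sigma,N)$ and $\zeta_3(S_\nu/\sigma,N)$ are at least*

$$(17)\qquad c\,\sigma^{-3}\sum_k\mathbb ED_k^3-c'\sigma^{-4}\sum_k\mathbb ED_k^4.$$

*The constants are absolute.*

PROOF. The $\delta_k$ are deterministic, and $\delta_k^2\le\mathbb ED_k^4$. Sum the expansion of Lemma 3.3 with $z=0$, $j=0$ and $p=4$. It shows that the right-hand side of (16) is a lower bound for

$$\mathbb E\Phi(-S_\nu/\varepsilon)-\mathbb E\Phi(-\sigma N/\varepsilon).$$

This difference is at most $\varrho(S_\nu/\sigma,N)$, since $\Phi$ has total variation one. For $\varepsilon=2\sigma$ it is also at most $\zeta_3(S_\nu/\sigma,N)$, since $x\mapsto\Phi(-x/2)$ belongs to $\mathcal F_3$. For this $\varepsilon$, the inequality $\psi(y)\ge\psi(0)(1-3y^2/2)$ gives $\mathbb E\psi(S_{k-1}/\varepsilon_k)\ge5\psi(0)/8$. This proves (17). □

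PROOF OF THEOREM 2.2. We give three constructions. In each, the tolls are centered and the initial values are zero, so $\mu_n=0$ and $\xi_n=b_n$.

*Skewed tolls.* Suppose that $\gamma=3(\alpha-\kappa)-1$ and $0\le\gamma<\alpha-\lambda/2$. Note that $\gamma\le1/2$. For $n\ge2$, set

$$I_n=\lfloor n/2\rfloor,\qquad v_n=\ln^{2\alpha}n-\ln^{2\alpha}I_n,\qquad a_n=\ln^{\alpha-\gamma}n.$$

Let $b_n/a_n$ be a centered Poisson variable with parameter $v_n/a_n^2$. This parameter is bounded. We get $\sigma_n^2=\ln^{2\alpha}n$ and

$$\mathbb Eb_n^3=a_nv_n,\qquad \mathbb E|b_n|^3=O(a_nv_n)=O(\ln^{3\kappa}n),\qquad \mathbb Eb_n^4=O(a_n^2v_n).$$

So (2) and (3) hold. The variable $Y_n$ is a sum of independent terms with

$$(18)\qquad \sigma_n^{-3}\sum_k\mathbb ED_k^3\asymp\ln^{-\gamma}n,\qquad \sigma_n^{-4}\sum_k\mathbb ED_k^4=O(\ln^{-2\gamma}n).$$

For $\gamma>0$, (17) proves (b) in this case. For $\gamma=0$, the fourth moments of $Y_n^*$ are bounded while the third moments stay away from zero, so $Y_n^*$ does not converge to $N$. This proves (a) for $\kappa=\alpha-1/3$, and hence for all larger $\kappa$.

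*Fluctuating variance.* It remains to prove (b) when $\gamma=\alpha-\lambda/2\le1/2$. We use the state of the chain as a memory. Say that $n$ has *level* $\ell$ if $2^\ell\le n<2^{\ell+1}$.

Consider a process that descends one level per step, stops at a large level $\ell_0$, and has at most $2^{\ell-1}$ possible memory contents at level $\ell$. Encode these contents by $2^\ell,2^\ell+1,\dots$, and let the unused integers of level $\ell$ behave like $2^\ell$. This defines a recurrence (1) with $n_0=2^{\ell_0+1}$ and $1/4\le I_n/n\le3/4$, so (2) holds. Our memories will have $O(\ell^5)$ possible contents, which is admissible for large $\ell_0$.

Let $m_j$ be the least odd integer that is at least $\ell_j^{1-2\gamma}$, and put

$$\ell_{j+1}=\ell_j+2m_j,\qquad w_j=\ell_{j+1}^{2\alpha}-\ell_j^{2\alpha}\asymp\ell_j^\lambda,\qquad a_j=\Bigl(\frac{w_j}{2m_j}\Bigr)^{1/2}\asymp\ell_j^{\alpha-1/2}.$$

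Block $j$ consists of the $2m_j$ steps from level $\ell_{j+1}$ to level $\ell_j$. At its start we choose and store a sign $\chi$, and reset a counter to zero. Each step uses a fresh fair sign.

- In each of the first $m_j$ steps, the toll is $\chi a_j$ times the fresh sign. The counter records the sum $U$ of these fresh signs.
- In each of the last $m_j$ steps, the toll is $\sqrt2\chi a_j$ times the fresh sign if $U>0$, and zero otherwise.

The block total is

$$\chi a_j\bigl(U+\sqrt2\,\mathbf 1_{\{U>0\}}U'\bigr),$$

where $U'$ is an independent copy of $U$. Given $\chi$, it has mean zero, variance $w_j$ and fourth moment $O(w_j^2)$. Its third moment is $\chi$ times $6a_j^3m_j\mathbb EU_+\asymp w_j^{3/2}$.

Whatever the memory contains, an incomplete block has variance at most $2w_j$. So for any rule for choosing $\chi$,

$$\sigma_n^2=(\log_2n)^{2\alpha}+O(\ln^\lambda n),\qquad |\xi_n|=O(\ln^{\alpha-1/2}n),$$

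and (3) holds. Take $\chi=1$ always and start at a level $\ell_\nu$. The block totals are independent and satisfy (18). By (17), both distances are at least $c\ln^{-\gamma}n$ along these starting states, for large $\nu$.

*The factor $\ln\ln n$.* Only the Kolmogorov bound for $\gamma=\alpha$ remains. Here $\lambda=0$, $\alpha\le1/2$, $w_j\asymp1$, and all tolls have modulus at most 2. In the spirit of the martingale examples of Bolthausen (1982), we let the skewness depend on the current position.

Add a register $y$ to the memory. On arrival at level $\ell$, add the toll to $y$ and round to the nearest point of $\ell^{-2}\mathbb Z$. If the result exceeds $\ell^2$ in modulus, replace it permanently by a symbol $*$. At the start of block $j$ the remaining variance is $s=\ell_{j+1}^{2\alpha}-\ell_0^{2\alpha}$. Choose $\chi=1$ if $y\ne*$ and $|y|\le\sqrt s/2-1$. Otherwise choose $\chi$ by a fair coin.

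Start at level $\ell_\nu$ with $y=0$. As long as $y\ne*$, it differs from the accumulated toll by at most $\sum_{\ell\ge\ell_0}\ell^{-2}\le1$. If $y$ becomes $*$ at level $\ell$, the accumulated toll has modulus at least $\ell^2-1-2\ell>\sqrt\ell$ from then on, while $s\le\ell$.

Let $D_1,\dots,D_\nu$ be the successive block totals and put $\sigma=\sigma_n$. By the preceding paragraph, $\mathbb E[D_k^3\mid\mathcal G_{k-1}]$ is nonnegative and vanishes when $|S_{k-1}|>\sqrt{s_{k-1}}/2$. It is at least $c$ when $s_{k-1}\ge64$ and $|S_{k-1}|\le\sqrt{s_{k-1}}/4$. In particular, every term of the first sum in (16) is nonnegative.

Every initial segment of this martingale is $(H,0)$-regular for a fixed $H$. For $\sigma\le s_k\le\sigma^2/2$ and $\sigma$ large, Lemma 3.4 therefore gives

$$\mathbb P\bigl(|S_k|\le\sqrt{s_k}/4\bigr)\ge c\frac{\sqrt{s_k}}\sigma-O\Bigl(\frac{\ln\sigma}\sigma\Bigr)\ge c'\frac{\sqrt{s_k}}\sigma.$$

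Apply (16) with $\varepsilon^2=\sigma$. The spacings of the $s_k$ have order one, so

$$\varrho(Y_n^*,N)\ge\frac c\sigma\sum_{k:\,\sigma\le s_k\le\sigma^2/2}\frac1{s_k}-O\Bigl(\sum_k\frac1{(s_k+\sigma)^2}\Bigr)\ge c'\frac{\ln\sigma}\sigma-O\Bigl(\frac1\sigma\Bigr).$$

Since $\sigma\asymp\ln^\alpha n$, the proof is complete. □

**5. Applications and discussion.** We apply Theorem 2.1 to two sequences for which $\mathbb EJ_n\to0$, so that (2) fails. Both satisfy (1) with $Y_1=0$ and $b_n=1$.

**Critical beta-splitting.** For the height of a uniformly chosen leaf in the critical beta-splitting tree with $n$ leaves, $\mathbb P(I_n=i)$ is proportional to $1/(n-i)$ for $1\le i<n$; see Kolesnik (2025).

**Collisions in beta coalescents.** For the number of collisions in the beta$(2,b)$-coalescent with $n$ initial blocks, $b>0$, the probability $\mathbb P(I_n=i)$ is proportional to $\Gamma(i+b-1)/((n-i+1)\Gamma(i))$ for $1\le i<n$. See Iksanov, Marynych and Möhle [(2009), equation (3)].

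In both models there are constants $A,B$ and $C>0$ with

$$\mu_n=A\ln^2n+B\ln n+O(1),\qquad \sigma_n^2=C\ln^3n+O(\ln^2n).$$

These expansions are due to Aldous and Pittel [(2025), Theorem 1.2] and to Iksanov, Marynych and Möhle [(2009), Theorem 1.1], respectively.

Taking $b=1$ for the tree, we have in both cases

$$\mathbb P(I_n=i)\asymp\frac{(i/n)^{b-1}}{(n-i)\ln n}.$$

Comparison with the finite integral $\int_0^1x^{b-1}(1-x)^{-1}\ln^p(1/x)\,dx$ gives $\mathbb EJ_n^p\asymp1/\ln n$ for each $p\ge1$. The expansion of the mean gives $|\xi_n|\le c(1+J_n\ln n)$, so

$$\mathbb E|\xi_n|^3=O(\ln^2n)=O(\ln^3n\;\mathbb EJ_n).$$

Thus (4) holds with $\alpha=3/2$, $\kappa=1$ and $\lambda=2$, and $\gamma=1/2<\alpha$.

COROLLARY 5.1. *The height of a random leaf in the critical beta-splitting tree and the number of collisions in the beta$(2,b)$-coalescent both satisfy*

$$\zeta_3(Y_n^*,N)+\varrho(Y_n^*,N)=O\Bigl(\frac1{\sqrt{\ln n}}\Bigr).$$

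For the tree, this removes the $\varepsilon$ from Kolesnik's bound and adds a Kolmogorov bound of the same order, without a second term in the variance. For the coalescent, the moment expansions were themselves derived from the recurrence. The corollary therefore answers the question in Remark 1.6 of Iksanov, Marynych and Möhle (2009) affirmatively.

**6. Extensions and applications.** We finally consider

$$(19)\qquad Y_n\stackrel{\mathcal L}{=}\sum_{r=1}^KY^{(r)}_{I_r^{(n)}}+b_n,\qquad n\ge n_0.$$

The sequences $(Y_k^{(r)})$ are independent copies of $(Y_k)$, and are independent of $(I_1^{(n)},\dots,I_K^{(n)},b_n)$. The indices lie in $\{0,\dots,n\}$, and $\mathbb P(I_1^{(n)}=n)<1$. Now put

$$J_n:=\ln\frac n{I_1^{(n)}\vee1},\qquad \xi_n:=b_n-\mu_n+\sum_{r=1}^K\mu_{I_r^{(n)}}.$$

THEOREM 6.1. *Let $(Y_n)$ satisfy* (19) *and have finite third moments. Assume* (4) *with $C>0$, $0\le\lambda<2\alpha$ and $\kappa<\alpha-1/3$, and assume*

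$$\sum_{r=2}^K\mathbb E\sigma^3_{I_r^{(n)}}=O(\ln^{3\kappa}n\;\mathbb EJ_n).$$

*Then all conclusions of Theorem* 2.1 *hold.*

PROOF. Absorb the summands with $r\ge2$ into the toll. This gives a recurrence (1) with index $I_1^{(n)}$ and centered toll

$$\xi_n'=\xi_n+\sum_{r=2}^K\bigl(Y^{(r)}_{I_r^{(n)}}-\mu_{I_r^{(n)}}\bigr).$$

Let $A_n$ be the least number $A\ge1$ such that $\mathbb E|Y_m-\mu_m|^3\le A\sigma_m^3$ for all $m\le n$. If $(A_n)$ is bounded, then $\xi_n'$ satisfies (4) and Theorem 2.1 applies.

Take $(t_n)$ and $\theta<1$ as in the proof of Theorem 2.1. Conditioning on the indices gives

$$\mathbb E|\xi_m'|^3\le cA_nt_m^{\theta/2}\,\mathbb E\Delta_m,\qquad 0\le m\le n,$$

with $c$ independent of $m$ and $n$. Lemma 3.1, applied at the absorption time, yields

$$\mathbb E|Y_n-\mu_n|^3\le c\bigl(t_n^{3/2}+A_nt_n^{1+\theta/2}\bigr).$$

Hence $\mathbb E|Y_n^*|^3\le c'+A_n/2$ for all large $n$. Whenever $A_n>A_{n-1}$, the left-hand side equals $A_n$, so that $A_n\le2c'$. Thus $(A_n)$ is bounded. □

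The hypotheses of Theorem 5.1 of Neininger and Rüschendorf (2004) imply those of Theorem 6.1, after enlarging $n_0$, with our $\kappa$ equal to the larger of their exponents $\kappa$ and $\xi$. Their restriction on $\lambda$ and their condition on the product of the indices are no longer needed.

**Broadcast communication.** Consider the time and the number of comparisons of the maximum-finding Algorithm A of Chen and Hwang (2003). Neininger and Rüschendorf [(2004), Section 5] verified their hypotheses for both quantities, with $\alpha=1/2$ and all other exponents zero. Theorem 6.1 adds a Kolmogorov bound to their $\zeta_3$ bound.

COROLLARY 6.2. *Both cost measures satisfy $\varrho(Y_n^*,N)=O(\ln\ln n/\sqrt{\ln n})$.*

By Theorem 2.2, the general hypotheses cannot give more. We do not claim that the factor $\ln\ln n$ is needed for these two particular sequences.
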